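# Exact and asymptotically stable solitons pinned to a localized gain in a lossy Bragg grating

Claude

*Autonomous unpublished manuscript*

## Abstract

A lossy Kerr grating with a point "hot spot" is studied without assuming that the loss $\gamma$ or the gain $\Gamma_1$ is small. Every pulse is shown to decay if $\sinh\Gamma_1<\gamma$, and this bound is sharp. All stationary solitons at the Bragg frequency are found by quadratures, including asymmetric ones supported by pure gain. A stationary soliton is proved to exist at every gain above an explicit threshold. The main result is that, for every $\gamma>0$, there are strictly stationary pinned solitons which attract all nearby fields exponentially fast. Below an amplitude bound independent of the loss and gain, stability is decided by a slope condition. It holds if the phase shift of the hot spot lies in $[\pi/2,\pi)$, and also in a bistability region just below $\pi/2$. Instability criteria are derived for arbitrary amplitudes.

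## I. Introduction

A Bragg grating (BG) with Kerr nonlinearity can hold light at rest as a gap soliton [1], but loss drains such a pulse. Mak, Malomed and Chu [2] proposed to feed it at a "hot spot", a point which combines a gain $\Gamma_1$ with a refractive-index perturbation $\Gamma_2$. They showed that, for uniform loss $\gamma$, the zero solution is linearly unstable if

$$\sinh\Gamma_1\,|\sin\Gamma_2|>\gamma. \tag{1}$$

They also found exact pinned solitons of frequency $\cos\theta$ for $\gamma=\Gamma_1=0$. To first order in the loss and gain, the energy balance selects

$$\frac{\Gamma_1}{\gamma}=F(\theta)\equiv\frac{\theta-\Gamma_2}{\cos\Gamma_2-\cos\theta},\qquad \Gamma_2<\theta<\pi. \tag{2}$$

An exchange-of-stability argument suggested that the falling part of $F$ is unstable and that the rising part might be stable. The simulations in Ref. [2], mostly at $\Gamma_2=0.5$, produced only vibrating pulses. This left open whether the full model has any stable stationary soliton.

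The later review [3] treats the lossy BG as admitting no exact pinned solitons, only perturbation theory. More is known for nonlinear Schrödinger (NLS) models. They have exact pinned states when cubic loss is added [4], and numerically stable ones with linear loss and a defocusing nonlinearity [5]. Conservative BG solitons and defect modes can have oscillatory instabilities [6,7], so a slope argument alone cannot establish stability.

This work proves that stable stationary solitons exist at every value of the loss, and obtains exact results in place of Eq. (2). Several tools are borrowed. The integration in Stokes variables follows that of the $\mathcal{PT}$-symmetric coupler by Ramezani *et al.* [8]. The Evans function is built from exterior products as in Ref. [9]. Detecting a real eigenvalue from its sign goes back to Evans and to Pego and Weinstein [10], and was applied to externally driven gratings by Pelinovsky and Scheel [11].

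Section II introduces the model and derives the decay bound, the exact solitons and the existence region. Section III treats stability, and Sec. IV concludes. No simulations are used.

## II. The model and exact results

### A. The model equations

The counterpropagating waves obey [2]

$$\begin{aligned} iu_t+iu_x+v+(|u|^2+2|v|^2)u&=-i\gamma u+i\Gamma\delta(x)u,\\ iv_t-iv_x+u+(|v|^2+2|u|^2)v&=-i\gamma v+i\Gamma\delta(x)v,\end{aligned} \tag{3}$$

with $\Gamma=\Gamma_1+i\Gamma_2$ and $\gamma,\Gamma_1>0$. As in Ref. [2], the $\delta$-terms stand for the jump conditions

$$u(+0)=e^{\Gamma}u(-0),\qquad v(+0)=e^{-\Gamma}v(-0). \tag{4}$$

Multiplying both fields by $s\equiv\operatorname{sgn}x$ shifts $\Gamma_2$ by $\pi$, so $\Gamma_2$ matters only modulo $\pi$. The value $\pi/2$ corresponds to a quarter-wave-shifted grating [12].

The jumps are removed by the substitution

$$u=e^{s\Gamma/2}a,\qquad v=e^{-s\Gamma/2}b,\qquad (X,T)=(x,t)\cosh\Gamma_1. \tag{5}$$

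Put $\tau=\tanh\Gamma_1$, $g=\gamma/\cosh\Gamma_1$ and $\kappa_\pm=(1\pm\tau)e^{\pm i\Gamma_2}$. For $X>0$,

$$\begin{aligned} a_T+a_X&=-ga+i\kappa_-b+i\left[(1+\tau)|a|^2+2(1-\tau)|b|^2\right]a,\\ b_T-b_X&=-gb+i\kappa_+a+i\left[(1-\tau)|b|^2+2(1+\tau)|a|^2\right]b.\end{aligned} \tag{6}$$

For $X<0$ the signs of $\tau$ and $\Gamma_2$ are reversed. All gains are now covered by the compact interval $0\le\tau\le1$, which will make the stability estimates uniform.

We take $(a,b)$ in $L^2\cap L^\infty$, with norm $\|\cdot\|=\|\cdot\|_2+\|\cdot\|_\infty$. Integration along characteristics gives a unique local solution by contraction. The Kerr terms do not change $|a|$ or $|b|$, so the norm grows at most exponentially and the solution is global.

### B. Global stability of the zero solution

For $N=\int(|a|^2+|b|^2)\,dX$, Eqs. (6) give

$$\frac{dN}{dT}=-2gN-4\tau\int s\,\mathrm{Im}\left(e^{is\Gamma_2}ab^*\right)dX\le2(\tau-g)N.$$

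By Eq. (5), the energy $E=\int(|u|^2+|v|^2)\,dx$ therefore satisfies

$$E(t)\le e^{2\Gamma_1}E(0)\exp\left[2(\sinh\Gamma_1-\gamma)t\right]. \tag{7}$$

Thus, *if $\sinh\Gamma_1<\gamma$, every pulse decays, whatever its size and whatever $\Gamma_2$ is.* Equation (1) with $\Gamma_2=\pi/2$ shows that this bound is sharp.

### C. Exact solutions in the full model

Stationary solutions $(u,v)=(U,V)e^{-i\omega t}$ satisfy, for $x\ne0$,

$$\begin{aligned} U'&=i\left(\omega+i\gamma+|U|^2+2|V|^2\right)U+iV,\\ V'&=-i\left(\omega+i\gamma+|V|^2+2|U|^2\right)V-iU.\end{aligned} \tag{8}$$

Define $S=|U|^2+|V|^2$, $J=|U|^2-|V|^2$ and $W=-UV^*$, so that $S^2=J^2+4|W|^2$. Then

$$W'=2i\omega W+iS(3W-1),\qquad J'=-2\gamma S,\qquad S'=-2\gamma J-4\,\mathrm{Im}\,W, \tag{9}$$

and consequently

$$\left(3|W|^2-2\,\mathrm{Re}\,W+\omega S\right)'=-2\gamma\omega J. \tag{10}$$

A nonzero solution decaying at $+\infty$ has $J=2\gamma\int_x^\infty S\,dy>0$. Hence the ratio $r=-V/U$ obeys $|r|<1$. We call a soliton *symmetric* if $U(-x)=-V(x)$. For such a soliton, Eq. (4) reduces to

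$$r(+0)=e^{-\Gamma}. \tag{11}$$

Now let $\omega=0$ and $\sigma=3J/(4\gamma)$. By Eq. (9), $\sigma'=-3S/2$, and $(1-3W)e^{2i\sigma}$ is constant. This constant equals $1$ at infinity, so

$$W=\tfrac13\left(1-e^{-2i\sigma}\right),\qquad S=\tfrac43Q(\sigma),\qquad Q(\sigma)\equiv\sqrt{\gamma^2\sigma^2+\sin^2\sigma}. \tag{12}$$

Equation (8) then gives $(\arg U)'=|U|^2+\frac12|V|^2=-\sigma'/2+\gamma\sigma/3$. Up to a constant phase, every decaying solution on $x>0$ is therefore

$$U=\sqrt{\tfrac23(Q+\gamma\sigma)}\;e^{-i\sigma/2-i\chi},\qquad V=\frac{i\sqrt{2/3}\,\sin\sigma}{\sqrt{Q+\gamma\sigma}}\;e^{i\sigma/2-i\chi}, \tag{13}$$

$$x=\int_\sigma^{\sigma_+}\frac{dy}{2Q(y)},\qquad \chi=\frac\gamma6\int_0^\sigma\frac{y\,dy}{Q(y)}, \tag{14}$$

where $\sigma_+=\sigma(+0)$. In particular,

$$r=\frac{-ie^{i\sigma}\sin\sigma}{Q+\gamma\sigma},\qquad -\ln|r|=\operatorname{arsinh}\frac{\gamma\sigma}{|\sin\sigma|}. \tag{15}$$

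The left half of a soliton is the mirror image of such a solution, with $U$ and $V$ exchanged, its own parameter $\sigma_-$, and a free phase. Eliminating that phase turns Eq. (4) into

$$|\sin\sigma_+|=|\sin\sigma_-|\ne0,\qquad r(\sigma_+)\,r(\sigma_-)=e^{-2\Gamma}.$$

The first condition means $\sigma_-\equiv\pm\sigma_+\pmod\pi$, and Eq. (15) resolves the second.

Thus, *the solitons with $\omega=0$ are exactly those given by Eqs. (13) and (14) with $\sigma_\pm>0$,*

$$\operatorname{arsinh}\frac{\gamma\sigma_+}{|\sin\sigma_+|}+\operatorname{arsinh}\frac{\gamma\sigma_-}{|\sin\sigma_-|}=2\Gamma_1, \tag{16}$$

*and either $\sigma_+\equiv\sigma_-\equiv\pi/2-\Gamma_2$ or $\sigma_++\sigma_-\equiv\Gamma_2\equiv0$, modulo $\pi$.*

For $|\Gamma_2|<\pi/2$, the first case contains symmetric solitons with $|UV|=\frac23\cos\Gamma_2$ at the hot spot and

$$\frac{\sinh\Gamma_1}{\gamma}=\frac{\pi/2-\Gamma_2+n\pi}{\cos\Gamma_2},\qquad n=0,1,2,\dots \tag{17}$$

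The member $n=0$ shows that Eq. (2) becomes exact at $\theta=\pi/2$ once $\Gamma_1$ is replaced by $\sinh\Gamma_1$.

The second case needs no tuning of the gain. Take $\Gamma_2=0$ and $\sigma_-=\pi-\sigma_+$. The left side of Eq. (16) equals $2\operatorname{arsinh}(\pi\gamma/2)$ at $\sigma_+=\pi/2$ and diverges as $\sigma_+\to0$. Pure gain therefore supports a mirror pair of asymmetric solitons whenever $\sinh\Gamma_1>\pi\gamma/2$. Their energy, $E=\frac23(\sigma_++\sigma_-)=2\pi/3$, is independent of the loss and gain.

### D. Pinned solitons at an arbitrary gain

For any real $\omega$, the origin of Eqs. (8) is hyperbolic, and its stable manifold is a single orbit up to a phase. This orbit extends to $x=-\infty$, because $|S'|\le2(1+\gamma)S$. Since $J'\le-2\gamma J$, the flux $J$ takes each positive value once along it.

We thus obtain a continuous function $r(\omega,J)$ on the half-plane $J\ge0$. Its boundary values are those of the linear problem:

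$$r(\omega,0)=e^{-p-i\varphi},\qquad \cosh(p+i\varphi)=\omega+i\gamma,\qquad p>0,\quad 0<\varphi<\pi. \tag{18}$$

We first show that $r\to0$ at infinity. Integrating Eq. (10) and using $0\le2\gamma\int_x^\infty J\,dy\le S$ gives $3|W|^2\le(1+|\omega|)S$. Since $|W|=|r||U|^2$, $S\le2|U|^2$ and $J\le|U|^2$,

$$|r|^2\le\frac{2(1+|\omega|)}{3J}. \tag{19}$$

For large $|\omega|$ we use the equation $r'=(2\gamma-ih)r+i(1+r^2)$, where $h=2\omega+3S$. Its integral form is

$$r(x)=-i\int_x^\infty e^{-2\gamma(y-x)+i\int_x^yh}\left[1+r^2(y)\right]dy. \tag{20}$$

Fix $0<r_0\le\min(1/4,\gamma/8)$ and suppose that $|r|\le r_0$ on $[x,\infty)$. Equation (9) then gives $S'\le-\gamma S$, so $h$ is monotone there.

For $|\omega|\ge1$, the set where $|h|\le|\omega|^{1/2}$ has $3S\ge|\omega|$, and hence $|h'|\ge\gamma|\omega|$. Its length is at most $2/(\gamma|\omega|^{1/2})$. On each of the at most two remaining intervals, van der Corput's lemma [13] bounds the contribution of the term $1$ in Eq. (20) by $3|\omega|^{-1/2}$. Therefore

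$$|r(x)|\le(6+2/\gamma)|\omega|^{-1/2}+\frac{r_0^2}{2\gamma}<r_0$$

for large $|\omega|$. As $|r(\omega,0)|<r_0$ too, continuity extends this bound to the whole orbit. Together with Eq. (19), this proves that $r\to0$ as $|\omega|+J\to\infty$.

The quadrant $\omega\le0$, $J\ge0$, with infinity added, is thus a closed disk on which $r$ is continuous. The image of its boundary is known from Eqs. (18) and (15). It consists of counterclockwise loops which begin and end at $r=0$ and shrink to that point. In the coordinates $r=e^{-p-i\varphi}$, the first loop is $\sinh p=\gamma\,m(\varphi)$, where

$$m(\varphi)=\begin{cases}(\pi/2-\varphi)/\cos\varphi,&-\pi/2<\varphi<\pi/2,\\ 1/\sin\varphi,&\pi/2\le\varphi<\pi.\end{cases} \tag{21}$$

The other loops correspond to Eq. (17) with $n\ge1$. A point inside the first loop either lies on a later loop or has a positive winding number. In both cases it is a value of $r$.

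By Eq. (11), *for $-\pi/2<\Gamma_2<\pi$, a symmetric stationary soliton with $\omega\le0$ exists whenever*

$$\sinh\Gamma_1>\gamma\,m(\Gamma_2). \tag{22}$$

This covers the whole instability region (1), since $m\le1/\sin\Gamma_2$ on $(0,\pi)$. There is no upper limit on the gain, although the first-order branch (2) ends at $\theta=\pi$.

Suppose in addition that $\sinh\Gamma_1\sin\Gamma_2<\gamma$, and that Eq. (17) does not hold. The full curve (18) then has winding number zero about $e^{-\Gamma}$. The boundary of the other quadrant must have a negative winding number, which gives a second soliton with $\omega>0$.

## III. Stability of the pinned solitons

### A. The branch emerging from the zero solution

Fix $\beta\in(0,\pi/2)$, and let $\beta\le\Gamma_2\le\pi-\beta$ and $0\le\tau\le1$. For the branch constructed here, the positive constants $c,C$ and all $O$-terms depend only on $\beta$, unless stated otherwise.

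Write $(a,b)=\Phi(X)e^{-i\nu T}$, with $\Phi=(A,B)$ and $\Omega=\nu+ig$. For $X>0$, the linear part of the stationary equation is $\Phi'=M(\Omega)\Phi$, where

$$M(\Lambda)=i\begin{pmatrix}\Lambda&\kappa_-\\-\kappa_+&-\Lambda\end{pmatrix},\qquad k=\sqrt{1-\tau^2-\Lambda^2},\qquad \mu=\Lambda+ik. \tag{23}$$

We take $\mathrm{Re}\,k>0$ off the cut formed by real $\Lambda$ with $\Lambda^2\ge1-\tau^2$. Then $M^2=k^2$, and the decaying solution is $(\mu,-\kappa_+)e^{-kX}$. The identity $(\Lambda+ik)(\Lambda-ik)=1-\tau^2\ge0$ implies

$$\mathrm{Im}\,\mu\ge0,\qquad \mathrm{Re}\,k\ge|\mathrm{Im}\,\Lambda|. \tag{24}$$

A symmetric soliton has $A(0)+B(0)=0$. In the linear limit this means $\mu=\kappa_+$, which holds at

$$\Omega_0=\cos\Gamma_2+i\tau\sin\Gamma_2,\qquad k_0=\sin\Gamma_2-i\tau\cos\Gamma_2.$$

Since $\mathrm{Re}\,k_0\ge\sin\beta$, the origin is uniformly hyperbolic for $\Omega$ near $\Omega_0$. By phase invariance, its local stable manifold has the form $B/A=f(\Omega,|A|^2)$, with $f$ real-analytic in all variables and parameters. Along this manifold,

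$$f_X=-i\left(\kappa_++2\Omega f+\kappa_-f^2\right)-3i\left[1+\tau+(1-\tau)|f|^2\right]|A|^2f.$$

At zero amplitude, $f=-\kappa_+/\mu(\Omega)$ is holomorphic, and $d\mu/d\Lambda=-i\mu/k$. Let $\rho=|A(0)|^2$, which equals $|UV|$ at the hot spot. Expanding to first order, with $(|A|^2)'\simeq-2\,\mathrm{Re}\,k_0\,|A|^2$, we find at $(\Omega_0,0)$

$$f_\nu=-\frac{i}{k_0},\qquad f_g=if_\nu,\qquad f_\rho=-\frac{3i}{k_0+\sin\Gamma_2}. \tag{25}$$

By the implicit function theorem, the condition $f(\Omega,\rho)=-1$ has a unique local solution

$$\Omega=\Omega_0-\frac{3k_0\rho}{k_0+\sin\Gamma_2}+O(\rho^2).$$

The corresponding soliton obeys $|\Phi|^2\le C\rho e^{-c|X|}$.

At $\tau=0$, integrating $J'=-2\gamma S$ with $J(0)=0$ forces $g=0$. Hence $G=g/\tau$ is analytic, including at $\tau=0$, and

$$\frac{\gamma}{\sinh\Gamma_1}=G(\rho)=\sin\Gamma_2+\frac{3\sin\Gamma_2\cos\Gamma_2}{4\sin^2\Gamma_2+\tau^2\cos^2\Gamma_2}\,\rho+O(\rho^2). \tag{26}$$

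This gives the loss that a soliton of amplitude $\rho$ can balance at a given hot spot.

Near $\Gamma_2=\pi/2$ the next term is needed. With $\varepsilon=\pi/2-\Gamma_2$,

$$G=1-\tfrac12\varepsilon^2+\tfrac34\varepsilon\rho+G_2\rho^2+O(|\varepsilon|^3+\rho^3).$$

For small $\varepsilon>0$, the exact soliton (17) with $n=0$ lies on this branch, by local uniqueness. It has $\rho=\frac23\sin\varepsilon$ and $G=\varepsilon^{-1}\sin\varepsilon$. Comparing the terms in $\varepsilon^2$ gives $G_2=-3/8$ for every $\tau$. Therefore

$$G_\rho=\tfrac34(\varepsilon-\rho)+O(\varepsilon^2+\rho^2). \tag{27}$$

### B. The Evans functions and instability at an arbitrary amplitude

In this subsection, $\Phi$ is any symmetric soliton. We linearize Eqs. (6) about it in the rotating frame, treating the perturbation $\eta=(\eta_a,\eta_b)$ and its conjugate $\tilde\eta$ as independent. Call the resulting operator $L$. For $Y=(\eta,\tilde\eta)$ and $X>0$, the equation $LY=\lambda Y$ reads

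$$Y'=[\mathcal M+P(X)]Y,\qquad \mathcal M=M(\Omega+i\lambda)\oplus M(\Omega+i\lambda^*)^*,\qquad |P|\le C|\Phi|^2, \tag{28}$$

where the asterisk acts entrywise. Reflection symmetry splits the problem into two sectors on $X>0$, with boundary conditions

$$\ell_\pm Y(0)\equiv(\eta_a\pm\eta_b,\ \tilde\eta_a\pm\tilde\eta_b)\big|_{X=0}=0.$$

Let $k_1,\mu_1$ be the values of $k,\mu$ at $\Omega+i\lambda$. Let $k_2,\mu_2$ be the conjugates of their values at $\Omega+i\lambda^*$. The decaying eigenvectors of $\mathcal M$ are $e_1=(\mu_1,-\kappa_+,0,0)$ and $e_2=(0,0,\mu_2,-\kappa_+^*)$.

The plane of decaying solutions of Eq. (28) is represented by the two-form $e^{-(k_1+k_2)X}Z(X)$, where

$$Z(X)=e_1\wedge e_2-\int_0^\infty K(y)\,(P^\wedge Z)(X+y)\,dy,\qquad K(y)=e^{-(k_1+k_2)y}\wedge^2e^{-\mathcal My}. \tag{29}$$

Here $P^\wedge$ is the action of $P$ on two-forms by the product rule.

Each block $e^{-My}=\cosh ky-(M/k)\sinh ky$ has determinant $1$. Since $|M|\le C(1+|k|)$,

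$$\left|e^{-ky}e^{-My}\right|\le1+|M|\min(y,1/|k|)\le C(1+y).$$

Hence $|K(y)|\le C(1+y)^2$, uniformly in $\lambda$, even near the band edges and at infinity. As $P$ decays exponentially, iteration of the Volterra equation (29) converges.

The Evans functions $D_\pm(\lambda)=(\wedge^2\ell_\pm)Z(0)$ are analytic and satisfy $D_\pm(\lambda^*)=D_\pm(\lambda)^*$. We use their standard property [9]: in the half-plane $\mathrm{Re}\,\lambda>-g$, where $\mathcal M$ is hyperbolic, the spectrum of $L$ consists of the zeros of $D_+D_-$. The order of each zero is the algebraic multiplicity of the eigenvalue.

As $\lambda\to+\infty$, $K(y)$ tends to the projector on the $(\eta_a,\tilde\eta_a)$ two-form. The diagonal entries of $P$ for these two components are opposite imaginary numbers, so they cancel in Eq. (29). Dominated convergence gives $D_\pm/|\mu_1|^2\to1$. Both Evans functions are thus positive at large real $\lambda$.

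At $\lambda=0$, the decaying plane is spanned by $\eta=i\Phi$ and $\eta=\Phi'$, with $\tilde\eta=\eta^*$. Let $\Phi\simeq q(\mu,-\kappa_+)e^{-kX}$ at infinity. The wedge product of these two solutions at $X=0$ is then $-2i|q|^2(\mathrm{Re}\,k)Z(0)$.

Differentiating the half-line stationary equation in $\nu$ shows that, for real $\lambda$, the first solution continues as $i\Phi-\lambda\Phi_\nu+O(\lambda^2)$. At $X=0$ we have $\delta A+\delta B=A\,\delta f$, where $f=B/A$. Equations (6) also give $(|A|^2+|B|^2)'=-4\rho\sin\Gamma_2$ there. Evaluating the two determinants, we obtain $D_+(0)=0$ and

$$D_-(0)=\frac{4\rho\sin\Gamma_2}{|q|^2\,\mathrm{Re}\,k},\qquad D_+'(0)=\frac{\rho\,\Delta}{|q|^2\,\mathrm{Re}\,k},\qquad \Delta\equiv-\mathrm{Im}\left(f_\nu^*f_X\right). \tag{30}$$

Thus, *a symmetric soliton of any amplitude has a positive eigenvalue if $\sin\Gamma_2<0$ or $\Delta<0$.*

Adding a real multiple of $f_X$ to $f_\nu$ does not change $\Delta$. Any coordinate along the orbit may therefore be held fixed when computing $f_\nu$.

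To apply this at weak loss, fix $0<\Gamma_2<\theta<\pi$ and $\omega=\cos\theta$, and write $r=e^{-p-i\varphi}$. At $\gamma=0$, Eqs. (9) and (10) give

$$|W|=\tfrac23(\cos\varphi-\cos\theta),\qquad \varphi'=3|W|>0.$$

The stable manifold depends smoothly on $\gamma$ and $\theta$. The exact relation $2|W|\sinh p=2\gamma\int_x^\infty S\,dy$ then yields $p=\gamma F(\theta)+O(\gamma^2)$ at $\varphi=\Gamma_2$, and this may be differentiated in $\theta$. By Eq. (11), a true soliton exists with $\Gamma_1=p$. Holding $\varphi$ fixed gives $\Delta=-p_\nu\varphi_X$, which has the sign of $F'(\theta)$ when $F'(\theta)\neq0$ and $\gamma$ is small.

Hence *every point on the falling part of the curve (2) is linearly unstable for sufficiently weak loss.* At $\Gamma_2=0.5$, that part extends to $\theta\approx0.67\pi$. It contains three of the four nearly stationary states tabulated in Ref. [2], namely $\theta/\pi=0.5$, $0.595$ and $0.608$. This is consistent with their never becoming stationary.

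### C. The spectrum at a small amplitude

We return to the branch of Sec. III A and exclude all other unstable eigenvalues, including complex ones.

By compactness, there is $d>0$, depending only on $\beta$, such that the disk $|\Lambda-\Omega_0|\le3d$ avoids the cut. Take $\rho$ so small that $|\Omega-\Omega_0|\le d/2$. Then $D_\pm$ are analytic in

$$\mathcal D=\{\mathrm{Re}\,\lambda>-g\}\cup\{|\lambda|<2d\}.$$

Since $\int_0^\infty(1+X)^2|P|\,dX\le C\rho$, Eq. (29) gives, throughout $\mathcal D$,

$$\left|D_\pm-(\mu_1\mp\kappa_+)(\mu_2\mp\kappa_+^*)\right|\le C\rho\,(1+|\mu_1|)(1+|\mu_2|). \tag{31}$$

The unperturbed factors satisfy

$$|\mu+\kappa_+|\ge c(1+|\mu|),\qquad |\mu-\kappa_+|\ge c(1+|\mu|)\ \ \text{if }|\Lambda-\Omega_0|\ge d/2. \tag{32}$$

The first bound follows from Eq. (24) and $\mathrm{Im}\,\kappa_+\ge\sin\beta$. The second holds because $\Lambda=\frac12[\mu+(1-\tau^2)/\mu]$ is uniformly Lipschitz near $\mu=\kappa_+$, where it equals $\Omega_0$.

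For $\rho$ below some $\rho_0(\beta)$, it follows that $D_-$ has no zeros in $\mathcal D$, and $D_+$ has none there with $|\lambda|\ge d$. By Rouché's theorem, $D_+$ has exactly two zeros in $|\lambda|<d$. One is $\lambda=0$, so the other, $\lambda_1$, is real. Equation (31) also gives $D_+(d)>0$. Hence $\lambda_1$ has the sign of $-D_+'(0)$, that is, of $-\Delta$.

To find this sign, hold $|A|^2$ fixed in $f_\nu$. At $X=0$,

$$f_X=f_\rho\,(|A|^2)',\qquad (|A|^2)'=-2\rho\left[g+(1-\tau)\sin\Gamma_2\right]<0.$$

Along the branch, $f_\rho=-f_\nu\nu_\rho-f_gg_\rho$. Therefore

$$\Delta=(|A|^2)'\;\mathrm{Im}(f_\nu^*f_g)\;\tau G_\rho,$$

and $\mathrm{Im}(f_\nu^*f_g)=|k_0|^{-2}+O(\rho)>0$ by Eq. (25). This factorization is exact, so it remains decisive at arbitrarily weak gain and near a fold.

Thus, *for $\rho<\rho_0$, the only possible spectral points with $\mathrm{Re}\,\lambda>-g$ are $0$ and a real $\lambda_1$ which has the sign of $G_\rho$.*

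### D. Stability in the nonlinear model

Let $G_\rho<0$. For a hyperbolic system, the location of the spectrum does not by itself imply decay, so we first bound the resolvent.

Let $R_0$ be the resolvent with $P=0$. Take $\mathrm{Re}\,\lambda\ge-g/2$ and $|\lambda|$ large. The projectors $\Pi_{s,u}=\frac12(1\mp M/k)$ are then bounded by $C$. In the first block, the decaying solution of $\eta'=M\eta+w$ is

$$\eta=\int_0^Xe^{-k(X-y)}\Pi_sw\,dy-\int_X^\infty e^{-k(y-X)}\Pi_uw\,dy+j\,e^{-kX}(\mu,-\kappa_+).$$

The boundary condition determines $j$ through division by $\mu\mp\kappa_+$. The second block is treated in the same way. By Eqs. (24) and (32), the kernel of $R_0$ is bounded by $Ce^{-g|X-y|/2}$.

Hence $R_0$ has norm at most $C/g$, while $|\Phi|R_0|\Phi|$ has Hilbert–Schmidt norm at most $C\int|\Phi|^2dX\le C\rho$. After reducing $\rho_0$, still independently of $g$ and $\tau$, the Born series converges. The resolvent of $L$ is therefore bounded at large $|\lambda|$ in this half-plane.

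From now on, constants may depend on the soliton. Let $\Pi$ be the spectral projector on the simple zero mode $i\Phi$, and choose $0<\alpha<\min(g/2,|\lambda_1|)$. On the range of $1-\Pi$, the resolvent is bounded in $\mathrm{Re}\,\lambda\ge-\alpha$. The Gearhart–Prüss theorem [14] states that, for a strongly continuous semigroup on a Hilbert space, such a bound implies decay at the rate $\alpha$. So linearized solutions with $\Pi\eta(0)=0$ obey

$$\|\eta(T)\|_2\le Ce^{-\alpha T}\|\eta(0)\|_2. \tag{33}$$

Pointwise decay is also needed. Along the characteristic $X=X_0+T$,

$$\frac{d|\eta_a|}{dT}\le\left(-g+C|\Phi|^2\right)|\eta_a|+C|\eta_b|.$$

Since $|\Phi|^2$ is integrable,

$$|\eta_a(X_0+T,T)|\le Ce^{-gT}\|\eta(0)\|_\infty+C\int_0^Te^{-g(T-y)}|\eta_b(X_0+y,y)|\,dy.$$

Next, integrate $(\partial_T-\partial_X)|\eta_b|^2\le C|\eta|^2$ over the region $X>X_0+T$, $n<T<n+1$. For almost every $X_0$, this gives

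$$2\int_n^{n+1}|\eta_b(X_0+y,y)|^2dy\le\|\eta(n)\|_2^2+C\int_n^{n+1}\|\eta\|_2^2\,dy\le Ce^{-2\alpha n}\|\eta(0)\|_2^2.$$

We apply the Cauchy–Schwarz inequality on each unit interval and sum, using $\alpha<g$. The same argument applies with $a$ and $b$ exchanged. The result is

$$\|\eta(T)\|\le Ce^{-\alpha T}\|\eta(0)\|. \tag{34}$$

Choose $T_0$ so that $e^{T_0L}(1-\Pi)$ has norm at most $1/4$ in $L^2\cap L^\infty$. The nonlinearity is a polynomial map of this space. Writing $\Pi\eta=i\vartheta\Phi$, with $\vartheta$ real, the nonlinear evolution over the time $T_0$ takes $\Phi+\eta$ to

$$\Phi+e^{T_0L}\eta+O(\|\eta\|^2)=e^{i\vartheta}\left[\Phi+e^{T_0L}(1-\Pi)\eta+O(\|\eta\|^2)\right].$$

For small $\eta$, each step at least halves the perturbation and shifts the phase by at most $C\|\eta\|$. The phases therefore converge to some $\vartheta_\infty$. With $\alpha'=(\ln2)/T_0$,

$$\left\|(a,b)(T)-e^{i(\vartheta_\infty-\nu T)}\Phi\right\|\le Ce^{-\alpha'T}\left\|(a,b)(0)-\Phi\right\|. \tag{35}$$

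This holds for all sufficiently small perturbations, with no symmetry assumed. We have proved the main result:

*For each $\beta\in(0,\pi/2)$ there is $\rho_0>0$ with the following property. For all $\Gamma_1>0$, $\beta\le\Gamma_2\le\pi-\beta$ and $0<\rho<\rho_0$, the soliton (26) is asymptotically stable in the sense of Eq. (35) if $G_\rho<0$. It is linearly unstable if $G_\rho>0$.*

It remains to translate this into values of the loss and gain. For $\pi/2\le\Gamma_2\le\pi-\beta$, Eqs. (26) and (27) give $G_\rho\le-c(|\cos\Gamma_2|+\rho)$, after a further reduction of $\rho_0(\beta)$. So *for every $\gamma>0$, a stable stationary soliton exists when*

$$\frac1{\sin\Gamma_2}<\frac{\sinh\Gamma_1}{\gamma}<\frac1{\sin\Gamma_2}+c_0, \tag{36}$$

where $c_0>0$ depends only on $\beta$. In particular, the stable part of the branch does not shrink to a point as $\gamma\to0$.

For $\Gamma_2=\pi/2-\varepsilon$ with small $\varepsilon>0$, $G$ is concave. It has a maximum $1-\varepsilon^2/8+O(\varepsilon^3)$ at $\rho=\varepsilon+O(\varepsilon^2)$. *For every $\gamma>0$, the branch then contains two solitons when*

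$$1+\frac{\varepsilon^2}{8}+O(\varepsilon^3)<\frac{\sinh\Gamma_1}{\gamma}<\frac1{\cos\varepsilon}. \tag{37}$$

*The smaller one is unstable. The larger one is asymptotically stable and coexists with the linearly stable zero solution.* The exact soliton (17) with $n=0$ has $\rho\simeq2\varepsilon/3$, so it lies on the unstable part.

## IV. Conclusion

A lossy Kerr grating with a linear point gain supports strictly stationary, exponentially attracting solitons at every value of the loss. No nonlinear absorption or gain saturation is required. Physically, the Kerr effect pushes the frequency toward the lower band edge, which broadens the pulse and reduces its overlap with the hot spot. This works when the phase shift of the hot spot is close to or above the quarter-wave value, far from the value $\Gamma_2=0.5$ mainly simulated in Ref. [2].

The first-order theory has also been extended by a sharp global decay bound, by the complete set of solitons at the Bragg frequency, and by an existence proof with no upper limit on the gain.

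The bound $\rho_0$ is uniform in the loss and gain, but its numerical value has not been determined. The stability of large solitons with $\Delta>0$ and of the asymmetric solitons remains open, as does an analytical description of the vibrating states of Ref. [2].
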